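\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\{X_t\}_{t\geq0}}
\newcommand{\al}{\underline{\alpha}}
\newcommand{\au}{\overline{\alpha}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Long-time behavior of stable-like processes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sandri\'c's conditions for recurrence, transience and ergodicity of the Feller process on the line with symbol $-i\beta(x)\xi+\gamma(x)|\xi|^{\alpha(x)}$. The test functions are averages of $1-\cos(x\xi)$ against the weights $\xi^{s-1}e^{-\xi}$. They are smooth, and Euler's integral for the Gamma function gives the action of the generator on them in closed form at every point. All three conditions are read off from this one formula. The formula also gives the recurrence of the symmetric Cauchy process, which the conditions leave undecided.
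\end{abstract}

\section{Introduction}

The recurrence of a stable L\'evy process is decided by its characteristic exponent (see \cite[Chapter 7]{Sato}). When the parameters depend on the position, one usually turns to Lyapunov functions and to estimates of the jump integral. We show that, with a suitable choice of these functions, the symbol still does the whole computation.

Let $\alpha,\beta,\gamma:\R\to\R$ be bounded $C^1$ functions with bounded derivatives. Put $\al:=\inf\alpha$ and $\au:=\sup\alpha$, and assume that $0<\al\le\au<2$ and $\inf\gamma>0$. The \emph{stable-like process} $\X$ (see \cite{Bass,SW,S13}) is the Feller process with symbol $-i\beta(x)\xi+\gamma(x)|\xi|^{\alpha(x)}$. Its generator is
\begin{equation}\label{gen}
\A f(x)=\beta(x)f'(x)+\int_\R\bigl(f(x+y)-f(x)-f'(x)y1_{\{|y|\le1\}}\bigr)\frac{c(x)}{|y|^{\alpha(x)+1}}\,dy,
\end{equation}
where
\begin{equation}\label{c}
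c(x)=\gamma(x)\frac{\alpha(x)2^{\alpha(x)-1}\Gamma\bigl(\frac{\alpha(x)+1}{2}\bigr)}{\sqrt\pi\,\Gamma\bigl(1-\frac{\alpha(x)}2\bigr)}
=\frac{\gamma(x)\alpha(x)\Gamma(\alpha(x))}{\pi}\sin\frac{\pi\alpha(x)}2 .
\end{equation}
The two expressions agree by the reflection and duplication formulas.

In the driftless case, B.~Franke \cite{Franke} treated periodic coefficients, B.~B\"ottcher \cite{Bottcher} treated coefficients that are constant near $+\infty$ and near $-\infty$, and R.~L.~Schilling and J.~Wang \cite{SW} proved transience when $\limsup_{|x|\to\infty}\alpha(x)<1$. J.~Wang \cite{Wang} gave Lyapunov conditions for general L\'evy-type operators on the line. The balance between the drift and the jumps was found by N.~Sandri\'c \cite{S13}, whose main results are the subject of this paper.

Later, Sandri\'c gave Lyapunov conditions for multidimensional L\'evy-type processes \cite{S16a} and a Chung--Fuchs type recurrence condition under a positivity assumption on the characteristic function \cite{S16b}. For Markov chains, the same cotangent threshold appears in the work of N.~Georgiou, M.~V.~Menshikov, D.~Petritis and A.~R.~Wade \cite{GMPW}, which also reviews Sandri\'c's results in discrete time. There the index is constant, and the threshold comes from an asymptotic analysis of power-type Lyapunov functions.

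We now state the two theorems of \cite{S13}. For $x\ne0$ let
\[
H(x):=\sgn(x)\frac{\alpha(x)}{c(x)}|x|^{\alpha(x)-1}\beta(x)+\pi\cot\frac{\pi\alpha(x)}2 .
\]

\begin{theorem}[{\cite[Theorem 1.1]{S13}}]\label{tm1}\
\begin{enumerate}
\item[(i)] If $\limsup_{|x|\to\infty}H(x)<0$, then $\X$ is recurrent.
\item[(ii)] If $\liminf_{|x|\to\infty}H(x)>0$, then $\X$ is transient.
\end{enumerate}
\end{theorem}

The second theorem involves, for $0<\theta<a<2$, the constant
\begin{align*}
E(a,\theta):={}&\frac a\theta\sum_{i=1}^\infty\binom{\theta}{2i}\frac{2}{2i-a}-\frac2\theta\\
&+\frac{a\,{}_2F_1(-\theta,a-\theta,1+a-\theta;-1)+a\,{}_2F_1(-\theta,a-\theta,1+a-\theta;1)}{\theta(a-\theta)},
\end{align*}
where ${}_2F_1$ is the Gauss hypergeometric function.

\begin{theorem}[{\cite[Theorem 1.2]{S13}}]\label{tm2}
If $\al>1$ and
\begin{equation}\label{erg}
\limsup_{\theta\uparrow\al}\limsup_{|x|\to\infty}\left(\sgn(x)\frac{\alpha(x)}{c(x)}|x|^{\alpha(x)-1}\beta(x)+\frac{\alpha(x)}{\theta c(x)}|x|^{\alpha(x)-\theta}+E(\alpha(x),\theta)\right)<0,
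\end{equation}
then $\X$ is ergodic.
\end{theorem}

Two remarks are in order. First, \cite{S13} states Theorem \ref{tm1}(i) with the additional hypothesis $\liminf_{|x|\to\infty}\alpha(x)\ge1$ and notes that it can be dropped. We do not use it. Second, the value of $E$ plays no role in Theorem \ref{tm2}: we only need that $E(a,\theta)\ge-2/\theta$ for $\theta>1$.

The following classical fact is deduced in \cite[Corollary 1.3]{S13} for $\alpha\ne1$. Our test functions cover $\alpha=1$ as well.

\begin{corollary}\label{cor}
The L\'evy process on $\R$ with symbol $\gamma|\xi|^\alpha$, where $\gamma>0$ and $0<\alpha\le2$, is recurrent if and only if $\alpha\ge1$.
\end{corollary}

Let us describe the method. The proofs in \cite{S13} use smoothed versions of $\ln(1+|x|)$, $1-(1+|x|)^{-\theta}$ and $|x|^\theta$. For each function the jump integral is cut into pieces, which are expressed through hypergeometric functions or binomial series and then estimated. The cotangent is identified at the end from series expansions. We use instead the single family
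\begin{equation}\label{V}
V_s(x):=\int_0^\infty\bigl(1-\cos(x\xi)\bigr)\,\xi^{s-1}e^{-\xi}\,d\xi,\qquad s>-\al .
\end{equation}
The jump part of $\A$ multiplies $\cos(x\xi)$ by $-\gamma(x)\xi^{\alpha(x)}$, so it only shifts the exponent $s$ by $\alpha(x)$. This gives the exact formula
\[
\A V_s(x)=\beta(x)V_s'(x)+\gamma(x)\Gamma(\alpha(x)+s)\,\frac{\cos\bigl((\alpha(x)+s)\arctan x\bigr)}{(1+x^2)^{(\alpha(x)+s)/2}} .
\]
We take $s=0$ for recurrence, a small $s>0$ for transience, and $s\in(-\al,-1)$ for ergodicity. The cotangent in $H$ is the quotient of $\cos(\pi\alpha/2)$, which appears because $|\arctan x|\to\pi/2$, and the sine in \eqref{c}. There is no integral to split. Unlike $\ln|x|$ and the pure powers, the functions $V_s$ also need no modification at the origin.

The ingredients are classical, and our contribution is the choice \eqref{V} for this problem. The use of logarithmic and power growth goes back to J.~Lamperti \cite{Lamperti}, and our three growth rates are those of \cite{S13}. Writing a power as a superposition of the functions $1-\cos(x\xi)$ is a standard way to estimate moments \cite{vBE}. Dynkin's formula is applied to exponentials in \cite{SW,S16b}. Closed formulas for fractional derivatives of functions such as $(1\pm ix)^{-z}$ are well known (see \cite{SKM,CCH}).

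Section 2 contains the Foster--Lyapunov criteria. We prove the two that are needed for Theorem \ref{tm1} and quote the one for ergodicity. Section 3 contains the proofs of the results above. The Appendix verifies irreducibility, which \cite{S13} quotes from the literature.

We write $\lambda$ for Lebesgue measure and $C_b^2$ for the $C^2$ functions that are bounded together with their first two derivatives. We put
\[
p^t(x,B):=\Pp^x(X_t\in B),\qquad G(x,B):=\int_0^\infty p^t(x,B)\,dt .
\]
All sets are Borel sets.

\section{Preliminary and auxiliary results}

We use the same notions as \cite{S13}.

\begin{definition}
The process $\X$ is
\begin{enumerate}
\item[(i)] \emph{Lebesgue irreducible} if $G(x,B)>0$ for all $x$ whenever $\lambda(B)>0$;
\item[(ii)] \emph{recurrent} if $G(x,B)=\infty$ for all $x$ whenever $\lambda(B)>0$;
\item[(iii)] \emph{transient} if it is Lebesgue irreducible and $\R$ is a countable union of sets $B_j$ with $\sup_xG(x,B_j)<\infty$;
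\item[(iv)] \emph{ergodic} if it has an invariant probability measure to which $p^t(x,\cdot)$ converges in total variation, as $t\to\infty$, for every $x$.
\end{enumerate}
\end{definition}

Two basic properties of the process will be used. They hold irrespective of any condition at infinity.
\begin{enumerate}
\item[(P1)] $\X$ is a conservative Feller process with c\`adl\`ag paths, and for $f\in C_b^2$ the process
\[
M^f_t:=f(X_t)-\int_0^t\A f(X_u)\,du
\]
is a martingale under every $\Pp^x$.
\item[(P2)] If $\lambda(B)>0$, then $p^t(x,B)>0$ for all $t>0$ and $x\in\R$.
\end{enumerate}
Property (P1) is part of the construction of the process. The martingale property passes from $C_c^\infty$ to $C_b^2$ by cutting off and mollifying, since the coefficients are bounded. Property (P2) implies Lebesgue irreducibility. For this, \cite{S13} refers to \cite[Theorem 3.3]{SW}, where (P2) is derived from \cite{Kol}. As that theorem concerns the driftless process, we prove (P2) for general $\beta$ in the Appendix.

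We call $V\in C^2(\R)$ a \emph{test function} if $V\ge0$, the integral defining $\A V$ converges absolutely, $\A V$ is locally bounded, and $M^V$ is a local martingale under every $\Pp^x$. The following criteria are versions of those of Meyn and Tweedie \cite{MT3} and Stramer and Tweedie \cite{ST}.

\begin{theorem}\label{FL}
Let $V$ be a test function and let $K$ be a nonempty compact set.
\begin{enumerate}
\item[(i)] If $V(x)\to\infty$ as $|x|\to\infty$ and $\A V\le0$ outside $K$, then $\X$ is recurrent.
\item[(ii)] If $V\in C_b^2$ does not attain its supremum and $\A V>0$ outside $K$, then $\X$ is transient.
\item[(iii)] If $\A V\le-\varepsilon$ outside $K$ for some $\varepsilon>0$, then $\X$ is ergodic.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Fix $x$. We first find a compact set $L$ with $G(x,L)=\infty$. If $G(x,K)=\infty$, take $L=K$. Otherwise, localization and Fatou's lemma give
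\[
\E^xV(X_t)\le m:=V(x)+G(x,K)\sup_K|\A V|<\infty,\qquad t\ge0 .
\]
By Markov's inequality, the compact set $L:=\{V\le2m+1\}$ satisfies $p^t(x,L)\ge1/2$ for all $t$. Hence $G(x,L)=\infty$.

We pass to a set $B$ with $\lambda(B)>0$ by a standard argument for Feller kernels. We may assume that $B$ is compact. Then $p^1(\cdot,B)$ is upper semicontinuous, and it is positive by (P2). By Baire's theorem, one of the closed sets $\{p^1(\cdot,B)\ge1/n\}$ contains an open interval $O$. The function $p^1(\cdot,O)$ is lower semicontinuous and positive, so it is bounded away from zero on $L$. Therefore $p^2(\cdot,B)\ge\delta1_L$ for some $\delta>0$, and $G(x,B)\ge\delta G(x,L)=\infty$.

(ii) Let $m:=\max_KV$, $\Phi(v):=(\max\{v-m,0\})^3$ and $W:=\Phi\circ V$. Then $W\in C_b^2$, $W\ge0$ and $W\not\equiv0$. We claim that $\A W>0$ everywhere. If $V(x)>m$, then $x\notin K$, and the convexity of $\Phi$ in \eqref{gen} gives
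\[
\A W(x)\ge\Phi'(V(x))\,\A V(x)>0 .
\]
If $V(x)\le m$, then $W(x)=W'(x)=0$, so
\[
\A W(x)=\int_\R W(x+y)\frac{c(x)}{|y|^{\alpha(x)+1}}\,dy>0 .
\]
Thus the sets $B_j:=\{\A W\ge1/j\}$ cover $\R$. By (P1), $\int_0^t\E^x\A W(X_u)\,du\le\sup W$ for all $t$ and $x$. Hence $G(x,B_j)\le j\sup W$.

(iii) This part, used only for Theorem \ref{tm2}, is quoted as in \cite{S13}. For a Lebesgue irreducible Feller process, compact sets are petite \cite[Theorems 5.1 and 7.1]{Tweedie}. A non-explosive process satisfying $\A V\le-\varepsilon+d1_K$, with $d<\infty$, $K$ closed and petite, and $V\ge0$ bounded on $K$, is positive Harris recurrent \cite[Theorem 4.2]{MT3}. Such a process is ergodic if some skeleton chain is irreducible \cite[Theorem 6.1]{MT2}, and this holds by (P2).
\end{proof}

\section{Proof of the main results}

In this section $\alpha,\beta,\gamma,c$ stand for their values at $x$, and
\[
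r:=\sqrt{1+x^2},\qquad\varphi:=\arctan x .
\]
Since $1-ix=re^{-i\varphi}$, Euler's integral for the Gamma function gives
\begin{equation}\label{euler}
\int_0^\infty e^{ix\xi}\,\xi^{z-1}e^{-\xi}\,d\xi=\Gamma(z)(1-ix)^{-z}=\Gamma(z)\,r^{-z}e^{iz\varphi},\qquad z>0 .
\end{equation}

\begin{lemma}\label{key}
For every $s>-\al$, the function $V_s$ in \eqref{V} is a test function, and for all $x\in\R$
\begin{align}
\A V_s(x)&=\beta V_s'(x)+\gamma\,\Gamma(\alpha+s)\,r^{-\alpha-s}\cos((\alpha+s)\varphi),\label{AV}\\
V_s'(x)&=\Gamma(1+s)\,r^{-1-s}\sin((1+s)\varphi)\qquad\text{if }s>-1,\label{V1}\\
V_s''(x)&=\Gamma(2+s)\,r^{-2-s}\cos((2+s)\varphi).\label{V2}
\end{align}
\end{lemma}

\begin{proof}
Put $f_\xi(x):=1-\cos(x\xi)$ and $\mu(d\xi):=\xi^{s-1}e^{-\xi}d\xi$, so that $V_s=\int f_\xi\,\mu(d\xi)$. The function $\xi^{\al}+\xi^2$ is $\mu$-integrable. Since $|f_\xi'(x)|\le|x|\xi^2$ and $|f_\xi''|\le\xi^2$, we may differentiate twice under the integral sign. Then \eqref{euler} gives \eqref{V1} and \eqref{V2}.

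Pair $y$ with $-y$ in \eqref{gen}. The second difference
\[
f_\xi(x+y)+f_\xi(x-y)-2f_\xi(x)=2\cos(x\xi)\,(1-\cos(y\xi))
\]
has constant sign in $y$. Moreover, $2c\int_0^\infty(1-\cos(y\xi))y^{-\alpha-1}dy=\gamma\xi^\alpha$, which is the normalization \eqref{c}. Hence
\begin{equation}\label{Af}
\A f_\xi(x)=\beta f_\xi'(x)+\gamma\,\xi^\alpha\cos(x\xi),
\end{equation}
and Fubini's theorem gives $\A V_s=\int\A f_\xi\,\mu(d\xi)$, with absolutely convergent integrals. Now \eqref{euler} with $z=\alpha+s$ gives \eqref{AV}.

Finally, let $\tau_n:=\inf\{t\ge0:|X_t|>n\}$. By (P1), $\tau_n\uparrow\infty$ and each $M^{f_\xi}_{t\wedge\tau_n}$ is a martingale. By \eqref{Af}, $|\A f_\xi|\le C_n(\xi^{\al}+\xi^2)$ on $[-n,n]$. So we may integrate the martingale identity against $\mu$, using Tonelli's theorem for the term $f_\xi(X_{t\wedge\tau_n})\ge0$ and Fubini's theorem for the time integral. Thus $M^{V_s}_{t\wedge\tau_n}$ is a martingale.
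\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{tm1}}]
We first determine the sign of $\A V_s$ and then choose $s$.

\textbf{Step 1.} For $x\ne0$ let
\[
b(x):=\frac{\sgn(x)|x|^{\alpha-1}\beta}{\gamma\,\Gamma(\alpha)},\qquad h(x):=b(x)+\cos\frac{\pi\alpha}2 .
\]
By \eqref{c}, $h=H\sin(\pi\alpha/2)/\pi$, and $\sin(\pi\alpha/2)$ is bounded away from zero. So there is $\varepsilon>0$ such that, for all large $|x|$, we have $h(x)\le-\varepsilon$ in case (i) and $h(x)\ge\varepsilon$ in case (ii).

Let $0\le s<1$. Since $r=|x|/|\sin\varphi|$, formulas \eqref{AV} and \eqref{V1} give
\begin{equation}\label{sign}
\frac{r^{\alpha+s}}{\gamma\,\Gamma(\alpha)}\,\A V_s(x)=bP+Q=hP+\Bigl(Q-P\cos\frac{\pi\alpha}2\Bigr),
\end{equation}
where
\[
P:=\Gamma(1+s)\sin((1+s)|\varphi|)\,|\sin\varphi|^{1-\alpha},\qquad
Q:=\frac{\Gamma(\alpha+s)}{\Gamma(\alpha)}\cos((\alpha+s)|\varphi|).
\]
These are continuous functions of $(\alpha,s,|\varphi|)$. At $s=0$ and $|\varphi|=\pi/2$ they equal $1$ and $\cos(\pi\alpha/2)$, respectively. As $\alpha$ stays in the compact interval $[\al,\au]$, there are $s_0\in(0,1)$ and $x_0>0$ such that
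\[
P>\frac12\quad\text{and}\quad\Bigl|Q-P\cos\frac{\pi\alpha}2\Bigr|<\frac\varepsilon2
\qquad\text{for }0\le s\le s_0,\ |x|\ge x_0 .
\]
By \eqref{sign}, for $0\le s\le s_0$ and all large $|x|$, we have $\A V_s(x)<0$ in case (i) and $\A V_s(x)>0$ in case (ii).

\textbf{Step 2.} In case (i), take $s=0$. By \eqref{V1}, $V_0(x)=\frac12\ln(1+x^2)$, so Theorem \ref{FL}(i) applies.

In case (ii), take $s=s_0$. By \eqref{V}, $V_{s_0}\in C_b^2$. By \eqref{V1}, $V_{s_0}'(x)$ has the sign of $x$, because $(1+s_0)|\varphi|<\pi$. Hence $V_{s_0}$ does not attain its supremum, and Theorem \ref{FL}(ii) applies.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{tm2}}]
Fix $\theta\in(1,\al)$ for which the inner upper limit in \eqref{erg} is negative.

\textbf{Step 1.} We reduce the hypothesis to a bound on the drift. For $1<\theta<a<2$, every $\binom\theta{2i}$ is positive. By Euler's integral representation of ${}_2F_1$,
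\[
{}_2F_1(-\theta,a-\theta,1+a-\theta;\pm1)=(a-\theta)\int_0^1t^{a-\theta-1}(1\mp t)^\theta\,dt>0 .
\]
Hence $E(a,\theta)\ge-2/\theta$, and for all large $|x|$
\[
\frac\alpha c\,|x|^{\alpha-\theta}\Bigl(\sgn(x)|x|^{\theta-1}\beta+\frac1\theta\Bigr)<\frac2\theta .
\]
The factor in front of the bracket tends to infinity, so
\begin{equation}\label{drift}
\limsup_{|x|\to\infty}\,\sgn(x)|x|^{\theta-1}\beta(x)\le-\frac1\theta .
\end{equation}

\textbf{Step 2.} Take $s=-\theta$. By \eqref{V2}, $V_s''(x)\sim k|x|^{\theta-2}$ as $|x|\to\infty$, where $k:=\Gamma(2-\theta)\cos((2-\theta)\pi/2)>0$. Integrating, we get
\[
V_s'(x)\sim\frac k{\theta-1}\sgn(x)|x|^{\theta-1}.
\]
By \eqref{drift}, the first term in \eqref{AV} has a negative upper limit. The second term is $O(r^{\theta-\al})$ and so tends to zero. Theorem \ref{FL}(iii) completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
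For $\alpha\notin\{1,2\}$, apply Theorem \ref{tm1} with $H=\pi\cot(\pi\alpha/2)$. For $\alpha=1$, formula \eqref{AV} gives
\[
\A(V_0+2V_1)(x)=\gamma\,\frac{3-x^2}{(1+x^2)^2},
\]
so Theorem \ref{FL}(i) applies. For $\alpha=2$, the generator maps $V_0$ to $\gamma V_0''=\gamma(1-x^2)/(1+x^2)^2$, and the proof of Theorem \ref{FL}(i) applies without change.
\end{proof}

\appendix
\section{Appendix: irreducibility}

We prove (P2). The argument is independent of Sections 2 and 3. It uses a stochastic equation of the kind introduced for stable-like processes by M.~Tsuchiya \cite{Tsuchiya}.

Let $N$ be a Poisson random measure on $(0,\infty)\times\R$ with intensity $dt\,dw$, let $\tilde N$ be its compensated version, and put
\[
\sigma(x,w):=\sgn(w)\Bigl(\frac{c(x)}{\alpha(x)|w|}\Bigr)^{1/\alpha(x)} .
\]
The odd map $\sigma(x,\cdot)$ carries $dw$ to $c(x)|y|^{-\alpha(x)-1}dy$. Hence the martingale problem in (P1) is that of the equation
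\[
dX_t=\beta(X_t)\,dt+\int_{|w|>1}\sigma(X_{t-},w)\,\tilde N(dt,dw)+\int_{|w|\le1}\sigma(X_{t-},w)\,N(dt,dw),
\]
and $\X$ is a weak solution of it (see \cite{Kurtz}). For $|w|>1$,
\[
|\sigma(x,w)|+|\partial_x\sigma(x,w)|\le C|w|^{-1/\au}(1+\ln|w|),
\]
and this bound is square integrable over $\{|w|>1\}$. So the equation has a pathwise unique strong solution \cite[Theorem IV.9.1]{IW}. Let $Y^z$ be the solution, started at $z$, of the equation without its last term. The It\^o isometry and Gronwall's lemma give
\begin{equation}\label{lip}
\E|Y_t^z-Y_t^{z'}|^2\le C_t^2|z-z'|^2,\qquad\sup_z\E|Y_t^z-z|^2<\infty .
\end{equation}
We may assume that the set $B$ in (P2) is compact.

\textbf{Step 1.} We show that $\lambda\{z:p^t(z,B)>0\}>0$ for every $t>0$. Let $f\ge0$ be continuous with compact support. Put $F(y):=\int_{-\infty}^yf(v)\,dv$ and $g(z):=\E F(Y_t^z)$. By \eqref{lip} and the Cauchy--Schwarz inequality,
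\[
|g(z')-g(z)|\le C_t|z'-z|\left(\E\int_0^1f\bigl(Y_t^z+v(Y_t^{z'}-Y_t^z)\bigr)^2dv\right)^{1/2}.
\]
Thus $g$ is Lipschitz and $|g'(z)|\le C_t(\E f(Y_t^z)^2)^{1/2}$ almost everywhere. Integrate this over $[-n,n]$, let $f\downarrow1_B$, and then let $n\to\infty$, using the second bound in \eqref{lip}. The result is
\[
\lambda(B)\le C_t\int_\R\Pp(Y_t^z\in B)^{1/2}\,dz .
\]
With probability $e^{-2t}$, independently of $Y^z$, the measure $N$ has no atom in $(0,t]\times[-1,1]$. Hence $p^t(z,B)\ge e^{-2t}\Pp(Y_t^z\in B)$, and the claim follows.

\textbf{Step 2.} Fix $x$ and $t>0$. By the compensation formula and Step 1,
\[
\E^x\sum_{u<t,\ X_u\ne X_{u-}}p^{t-u}(X_u,B)
=\E^x\int_0^t\!\!\int_\R p^{t-u}(X_u+y,B)\frac{c(X_u)}{|y|^{\alpha(X_u)+1}}\,dy\,du>0 .
\]
The jump times are exhausted by countably many stopping times, so one of them, say $T$, satisfies $\E^x[p^{t-T}(X_T,B);\,T<t]>0$. By the strong Markov property, this expectation is at most $p^t(x,B)$. \qed

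\end{document}
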